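\documentclass[prl,reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Constraints on hidden photons produced in X-ray transitions in nuclear fuel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reactor searches for hidden photons use MeV $\gamma$-rays and reach a kinetic mixing $\epsilon\sim10^{-5}$. We show that hidden photons emitted in the $M$ and $L$ X-ray transitions of uranium give up to $10^5$ times more events per unit detector mass. They appear as lines in the energy windows where germanium detectors have searched for the neutrino magnetic moment. From an analytic estimate of the X-ray yields and the published CONUS and GEMMA results we obtain, at 90\% CL, $\epsilon<1.1\times10^{-6}$ for masses from 40\,eV to 3.1\,keV and $\epsilon<1.9\times10^{-6}$ up to 13.6\,keV. The resonance region can be treated without knowing the core geometry, and gives $\epsilon<2.9\times10^{-7}$ at 44--50\,eV.
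\end{abstract}

\maketitle

A light vector boson with no Standard Model charges can still interact with ordinary matter by mixing with the photon~\cite{Okun,Holdom}. Such a hidden photon $X_\mu$ is described by its mass $m_X$ and the mixing parameter $\epsilon$,
\begin{equation}
{\cal L}=-\frac14F_{\mu\nu}^2-\frac14X_{\mu\nu}^2-\frac{\epsilon}{2}X_{\mu\nu}F^{\mu\nu}
+\frac{m_X^2}{2}X_\mu^2-eA_\mu j^\mu_{em}.
\end{equation}
A nuclear reactor with a neutrino detector nearby tests this model with both production and detection in the laboratory.

The test was proposed by Park~\cite{Park}. Danilov, Demidov and Gorbunov~\cite{DDG} included matter effects and revised the data analysis. Their limit from the TEXONO experiment~\cite{TEXONO} is about $3\times10^{-5}$ for $m_X\gtrsim20$\,eV. They also noted that the signal is enhanced when $m_X$ equals the plasma frequency, but left this case open because it depends on the structure of the core. Later work added Compton rescattering in the core~\cite{Du,Demidov25} and nuclear de-excitation~\cite{Lou}, and considered other detectors~\cite{TAO,Angel}. All these studies use quanta above about 0.1\,MeV. Since the signal is proportional to $\epsilon^4$, the reach has stayed near $10^{-5}$.

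Here we use the atomic X-rays of the fuel. They are absorbed within microns to tens of microns, so they are missing from the measured reactor photon spectra. A hidden photon emitted in their place leaves the core. It can then be detected through the photoelectric effect, as in searches for solar hidden photons~\cite{Horvat,APP2,CDEX}, with a cross section far above the Compton one.

We first need the emission and absorption rates for any $m_X$ below the transition energy $E$. The in-medium couplings are known~\cite{APP1,RR}, and we recall their derivation. A homogeneous medium has the dielectric function $1-\Pi/E^2$, with
\begin{equation}
\label{Pi}
\Pi=m_\gamma^2-iE\Gamma,\qquad m_\gamma^2=\frac{4\pi\alpha}{m_e}\sum_a n_af_a .
\end{equation}
Here $1/\Gamma$ is the photon absorption length, $n_a$ are the atomic number densities and $f_a$ are the real parts of the forward scattering factors. In the mass basis the hidden photon acts on charges as an electric field $\epsilon{\cal E}_X$. It polarizes the medium, which generates an ordinary field ${\cal E}_A$, so an atom feels ${\cal E}=\epsilon{\cal E}_X+{\cal E}_A$. For a wave with $E^2-k^2=m_X^2$, Maxwell's equations give $m_X^2{\cal E}_A=\Pi{\cal E}$ for transverse polarization and $E^2{\cal E}_A=\Pi{\cal E}$ for longitudinal polarization. In the latter case ${\cal E}_A$ is negligible, because $|\Pi|\ll E^2$, and the field of one quantum carries a factor $m_X/E$. The electric dipole amplitudes, relative to those of a photon, are therefore
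\begin{equation}
g_T=\frac{\epsilon\,m_X^2}{m_X^2-\Pi},\qquad g_L=\frac{\epsilon\,m_X}{E}.
\end{equation}

For each polarization, the number of hidden photons emitted per X-ray is $(k/E)|g|^2/2$, where $k/E$ comes from phase space. The absorption cross section is $(E/k)|g|^2$ times the photoelectric one, where $E/k$ comes from the flux. The velocity cancels in the product. A line with $Y$ X-rays per fission thus gives the event rate per unit detector mass
\begin{align}
\label{rate}
r&=\epsilon^4\,\frac{\Phi_\nu}{7.2}\,Y\kappa\,{\cal F},\\
\label{F}
{\cal F}&=\frac{m_X^8}{|m_X^2-\Pi_{\rm fuel}|^2\,|m_X^2-\Pi_{\rm det}|^2}+\frac{m_X^4}{2E^4}.
\end{align}
Here $\kappa$ is the photoabsorption cross section per unit mass, $\Phi_\nu$ is the antineutrino flux at the detector, and 7.2 is the number of antineutrinos per fission used in Refs.~\cite{GEMMA,CONUS}. Each event deposits the full energy $E$. The first term of \eqref{F} reproduces the conversion probabilities of Refs.~\cite{DDG,Redondo}. The rate is not suppressed as $m_X\to E$.

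Surfaces modify \eqref{F} only within a few absorption lengths. For the uranium $M$ lines $1/\Gamma\approx2\,\mu$m in both UO$_2$ and germanium, far below the size of a fuel pellet or a crystal. The arrangement of rods and coolant therefore drops out of ${\cal F}$, even at resonance. Absorption on the way to the detector is negligible at the limiting values of $\epsilon$ found below.

We now estimate the yields $Y$ in a pressurized water reactor, rounding towards a smaller signal. Inner-shell vacancies in uranium are created by fast electrons and by $\gamma$-rays.

Consider an electron of kinetic energy $T=\tau m_e$, velocity $\beta$ and Lorentz factor $\gamma$. It ionizes a subshell with $n_s$ electrons and binding energy $B=T/t$ with the relativistic binary-encounter-Bethe cross section~\cite{Kim}
\begin{align}
\sigma_s&=\frac{2\pi r_e^2m_e}{\beta^2+\delta}\,\frac{n_s}{B}\,G,\\
G&=\frac12\Big[\ln\frac{\beta^2\gamma^2m_e}{2B}-\beta^2\Big]\Big(1-\frac1{t^2}\Big)\nonumber\\
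&\quad+1-\frac1t-\frac{\ln t}{t+1}\,\frac{1+2\tau}{(1+\tau/2)^2},\nonumber
\end{align}
where $r_e=\alpha/m_e$ and a small positive term is dropped. The parameter $\delta$ is at most $2(U+B)/m_e$, with $U$ the orbital kinetic energy. For the shells of interest $U<3B$, so we set $\delta=8B/m_e$. The collision stopping power of UO$_2$ is $2\pi r_e^2m_eZn_{\rm U}\ell/\beta^2$~\cite{ICRU}, where $Z=108$ and
\[
\ell=\ln\frac{T^2(1+\tau/2)}{I^2}+\frac{1+\tau^2/8-(2\tau+1)\ln2}{\gamma^2},
\]
with $I=721$\,eV. The density effect, which would raise the yield, is omitted. Dividing $n_{\rm U}\sigma_s$ by the stopping power gives the number of vacancies per unit of energy lost,
\begin{equation}
\label{vac}
\frac{dN_s}{dW}=\frac{n_s}{ZB}\,\eta(T),\qquad
\eta=\frac{\beta^2}{\beta^2+\delta}\,\frac{G}{\ell}.
\end{equation}
For the $M$ shell $\eta$ is nearly constant (Table~\ref{eta}). We therefore need only the total energy $W$ lost in the fuel by electrons with $T>50$\,keV, and not their detailed spectrum.

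\begin{table}[b]
\caption{\label{eta}The function $\eta$ of Eq.~\eqref{vac}, evaluated with the largest $B$ in each group of subshells, and the number of vacancies per fission made by electrons for $W=13$\,MeV.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $M_{4,5}$ & $M_{1,2,3}$ & $L$\\ \hline
largest $B$, keV & 3.73 & 5.55 & 21.8\\
$\sum n_s/B$, keV$^{-1}$ & 2.76 & 1.68 & 0.42\\
$\eta(50\,{\rm keV})$ & 0.168 & 0.128 & 0.022\\
$\eta(100\,{\rm keV})$ & 0.198 & 0.164 & 0.051\\
$\eta(200\,{\rm keV})$ & 0.215 & 0.186 & 0.081\\
$\eta(500\,{\rm keV})$ & 0.225 & 0.203 & 0.113\\
$\eta(1\,{\rm MeV})$ & 0.230 & 0.211 & 0.130\\ \hline
adopted $\eta$ & 0.21 & 0.18 & 0.08\\
vacancies & 70 & 36 & 4
\end{tabular}
\end{ruledtabular}
\end{table}

A fission releases about 6\,MeV in $\beta$-particles and 21\,MeV in prompt, delayed and neutron-capture $\gamma$-rays~\cite{ENDF,Kopeikin}. The fuel is about 70\% of the core mass. Per gram it absorbs $\gamma$-ray energy about as well as water and zirconium near 2\,MeV, and better at other energies. We assign to it $2/3$ of the $\gamma$-ray energy, which with the $\beta$-particles makes 20\,MeV. About 110 electrons share this energy: seven from $\beta$-decays and roughly four for each of some 25 photons. We subtract the last 50\,keV of every electron and 1\,MeV of atomic binding energy, and take
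\begin{equation}
W=13\,{\rm MeV}.
\end{equation}
For $\eta$ we adopt its average along the track of an electron that starts at 0.5\,MeV. Most of $W$ is carried by harder electrons.

For the $\gamma$-ray contribution we count only the 14 photons per fission above 0.2\,MeV in the spectrum~\cite{FRJ} used in Ref.~\cite{DDG}. Compton scattering can take a photon below the uranium $K$ edge, 116\,keV, only from an energy under 211\,keV. At 200\,keV a pellet is about eight photoabsorption lengths across and its cladding is 0.05 lengths thick, while the water between rods is about 0.1 scattering lengths deep~\cite{XCOM}. Most photons therefore end on uranium above the $K$ edge, and we take this fraction to be 0.8.

The $K$ shell takes $3/4$ of these absorptions, and the $L$ shell takes $3/4$ of the rest. A $K$ vacancy leaves an $L$ vacancy with probability $3/4$. With probability 0.95 it emits a $K$ X-ray~\cite{Krause,EADL}. That X-ray has a range of 0.6\,mm, so we let it be reabsorbed in the fuel with probability 0.8, again on the $L$ shell in $3/4$ of cases. The number of $L$ vacancies per absorbed photon is then
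\[
\tfrac34\left(\tfrac34+0.95\times0.8\times\tfrac34\right)+\tfrac14\times\tfrac34=1.18 .
\]
Adding the electron contribution gives $14\times0.8\times1.18+4\approx17$ $L$ vacancies per fission.

Each $L$ vacancy yields 0.49 $L$ X-rays~\cite{Krause}, and we assign 42\% of them to each of the $L\alpha$ and $L\beta$ groups. Each $L$ or $M_{1,2,3}$ vacancy also produces at least 0.6 vacancies in $M_{4,5}$, through radiative, Auger and Coster--Kronig transitions~\cite{EADL,Chen}. This gives $70+0.6\,(36+17)\approx100$ vacancies in $M_{4,5}$. Their fluorescence yield is close to 0.05~\cite{EADL,Chen}. We use 0.045 for the sum of $M\alpha$ and $M\beta$, shared in the statistical ratio $3:2$. The results, with $\kappa$ for germanium~\cite{XCOM}, are
\begin{equation}
\label{lines}
\begin{array}{l|cccc}
 & M\alpha & M\beta & L\alpha & L\beta\\ \hline
E,\ {\rm keV} & 3.17 & 3.34 & 13.6 & 17.2\\
Y & 2.7 & 1.8 & 3.5 & 3.5\\
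\kappa,\ {\rm cm^2/g} & 827 & 720 & 116 & 62
\end{array}
\end{equation}
For the two $M$ lines $\sum Y\kappa=3.5\times10^3$\,cm$^2$/g.

Next we evaluate ${\cal F}$ for the $M$ lines. With densities of 10.4 and 5.32\,g/cm$^3$, Eq.~\eqref{Pi} gives $m_\gamma^2=32.0\,(f_{\rm U}+16)$\,eV$^2$ in the fuel and $60.9f_{\rm Ge}$\,eV$^2$ in the detector. At these energies $f_{\rm U}\approx60$ and $f_{\rm Ge}\approx32$~\cite{Henke}. We allow the wide ranges 50--70 and 30--33, so that
\begin{equation}
\label{ranges}
\begin{split}
\Pi_{\rm fuel}&=[(2110\text{--}2750)-410\,i]\,{\rm eV}^2,\\
\Pi_{\rm det}&=[(1830\text{--}2010)-275\,i]\,{\rm eV}^2 .
\end{split}
\end{equation}
The imaginary parts are those for $M\alpha$, which are the larger ones. At each mass we use the smallest ${\cal F}$ allowed by \eqref{ranges}. The widths $E\Gamma$ are about a hundred times larger than for MeV photons, so the two resonances are broad and overlap. We find ${\cal F}>190$ throughout 44--50\,eV, and ${\cal F}\geq1$ from 40\,eV up to $m_X=E$.

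It is useful to compare this source with the one used earlier. The spectrum of Ref.~\cite{FRJ} contains 0.64 photons per fission in the TEXONO window, 3--8\,MeV, where the attenuation coefficient of CsI is 0.037\,cm$^2$/g. Hence $Y\kappa=0.024$\,cm$^2$/g, which is $1.5\times10^5$ times less than for the $M$ lines. For 187\,kg exposed for 160 days at 28\,m from a 2.9\,GW core, this gives $5.5\times10^{22}\epsilon^4$ events, to be compared with the allowed excess of 195.7~\cite{DDG}. Even with unit efficiency and a rescattering gain of 1.2~\cite{Demidov25}, the limit would be $7\times10^{-6}$. For germanium, the Compton-based projections of Ref.~\cite{Angel} are $1.65\times10^{-5}$ for CONUS+ and $1.2\times10^{-5}$ for a 100\,kg upgrade. Its authors estimate that refinements could lower these by 30--35\%.

We turn to the data. CONUS~\cite{CONUS} and GEMMA~\cite{GEMMA} compared reactor-on and reactor-off spectra in search of a neutrino magnetic moment $\mu_\nu$, whose signal is
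\[
\frac{dr}{dE}=A\,\frac{R(E)}{E},\qquad
A=\Phi_\nu N_e\,\pi r_e^2\,\frac{\mu_\nu^2}{\mu_B^2}.
\]
Here $N_e=2.65\times10^{23}$\,g$^{-1}$. The fraction of active electrons is $R=30/32$ below 11.1\,keV and $R=1$ above. At high statistics the fitted amplitude $\hat A$ is a Gaussian variable, linear in the data, with a variance set by the background. The published limit is then an upper limit on the mean of $\hat A$, whatever causes that mean. A line of rate $r$ in the reactor-on data shifts the mean by $\rho r$, where $\rho$ is the response of the fit. With \eqref{rate} we obtain, at the published confidence level,
\begin{equation}
\label{master}
\epsilon^4\sum_{\rm lines}\rho\,Y\kappa\,{\cal F}
<0.477\,\frac{\rm cm^2}{\rm g}\left(\frac{\mu_\nu^{\max}}{\mu_B}\right)^2 .
\end{equation}
The coefficient is $7.2N_e\pi r_e^2$. The reactor power, distance and detector mass have cancelled. We neglect the few percent of the signal that persists after shutdown.

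CONUS found $\mu_\nu<7.5\times10^{-11}\mu_B$ at 90\% CL. It used the window 2--8\,keV, with exposures of 689.1\,kg\,d (on) and 131.0\,kg\,d (off). Its background model has a free normalization, and linear and quadratic distortions restricted by Gaussian pulls. We bound $\rho$ for arbitrary widths of these pulls. The background level, reported as 5--7 counts/(keV\,kg\,d), is approximated by a constant.

Let $h=1/E$ and $\langle f,g\rangle=\int_2^8fg\,dE$, with $E$ in keV. The constant $R$ is restored at the end. For a data set with exposures $a$ (on) and $b$ (off), the fit minimizes
\[
a\|y_{\rm on}-Ah-p\|^2+b\|y_{\rm off}-p\|^2+\langle p,Kp\rangle .
\]
Here $y$ is the measured spectrum minus the nominal background, and $p$ is a quadratic polynomial. The pull matrix $K\geq0$ annihilates constants. Let ${\cal P}$ be the orthogonal projector onto quadratic polynomials. Eliminating $p$ gives
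\begin{equation}
\rho=\frac{\overline w}{\langle h,w\rangle},\qquad
w=h-\frac{a}{a+b+K}\,{\cal P}h .
\end{equation}
The bar averages over $M\alpha$ and $M\beta$ with the weights 0.633 and 0.367 that follow from \eqref{lines}. We can write
\[
w=h-q{\cal P}h+q\Lambda h,\qquad q=\frac{a}{a+b},
\]
where $0\leq\Lambda\leq1$ acts on the plane of quadratic polynomials orthogonal to constants. Combining the five CONUS data sets averages $w$ with weights $a$. This preserves its form, with $q=0.853$ from Table~1 of Ref.~\cite{CONUS}.

In Legendre polynomials of $(E-5)/3$,
\[
{\cal P}h=0.23105-0.15525\,P_1+0.06923\,P_2 .
\]
It follows that $\overline h-q\overline{{\cal P}h}=0.0332$ and $\|h\|^2-q\|{\cal P}h\|^2=0.0558$. In the orthonormal basis $P_1/\sqrt2$, $P_2/\sqrt{1.2}$, the components of $h$ are ${\bf v}=(-0.220,\,0.076)$. The line averages of the basis functions are ${\bf e}=(-0.417,\,0.020)$. Put ${\bf u}={\bf e}-0.54\,{\bf v}$. Since $\|\Lambda-\frac12\|\leq\frac12$,
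\[
{\bf u}\cdot\Lambda{\bf v}\geq\tfrac12\left({\bf u}\cdot{\bf v}-|{\bf u}||{\bf v}|\right)=-0.0028 .
\]
Therefore
\[
\overline w-0.54\langle h,w\rangle\geq0.0332-0.54\times0.0558-0.0028\,q>0 .
\]
Restoring $R$, we have $\rho>0.54\times32/30=0.576$ for any pulls. Equation~\eqref{master} gives our main result,
\begin{equation}
\label{main}
\epsilon<1.1\times10^{-6}\,{\cal F}^{-1/4},\qquad m_X<3.1\,{\rm keV},
\end{equation}
at 90\% CL. Its mass dependence is shown in Table~\ref{limits}.

Two checks do not rely on our description of the fit. At the limit \eqref{main}, and with $\Phi_\nu=2.3\times10^{13}$\,cm$^{-2}$s$^{-1}$, the doublet gives 1.3 counts/(kg\,d). The statistical error of the on--off difference in a 0.5\,keV interval containing it is about 0.18 counts/(kg\,d). The doublet would thus be a $7\sigma$ peak, whereas CONUS reports no significant excess. Also, merely requiring the signal to stay below the entire rate in the window, 42 counts/(kg\,d), gives $\epsilon<2.6\times10^{-6}\,{\cal F}^{-1/4}$.

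\begin{table}[t]
\caption{\label{limits}Upper limits on the mixing at 90\% CL. The second column is the lower bound on ${\cal F}$ that is used.}
\begin{ruledtabular}
\begin{tabular}{lccl}
$m_X$ & ${\cal F}$ & $\epsilon$ & data\\ \hline
10\,eV & $3.7\times10^{-6}$ & $2.5\times10^{-5}$ & CONUS\\
20\,eV & $1.7\times10^{-3}$ & $5.3\times10^{-6}$ & CONUS\\
30\,eV & 0.14 & $1.8\times10^{-6}$ & CONUS\\
40\,eV & 18 & $5.2\times10^{-7}$ & CONUS\\
44--50\,eV & 190 & $2.9\times10^{-7}$ & CONUS\\
60\,eV & 22 & $5.0\times10^{-7}$ & CONUS\\
100\,eV & 2.4 & $8.6\times10^{-7}$ & CONUS\\
0.1--3.1\,keV & 1 & $1.1\times10^{-6}$ & CONUS\\
3.1--13.6\,keV & 1 & $1.9\times10^{-6}$ & GEMMA
\end{tabular}
\end{ruledtabular}
\end{table}

Heavier hidden photons are emitted in the $L$ lines, which lie in the GEMMA window. The first GEMMA analysis~\cite{GEMMA} gave $\mu_\nu<5.8\times10^{-11}\mu_B$ at 90\% CL. It extracts $A$ from the on--off difference in each channel and takes the inverse-variance mean over 3.0--9.2, 11.2--44.0 and 48.0--61.3\,keV. If $V(E)$ is the variance of this difference, the response to a line at $E_0>11.2$\,keV is given by
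\[
\frac1\rho=E_0\int\frac{V(E_0)}{V(E)}\,\frac{R^2\,dE}{E^2}.
\]
For constant $V$ the first interval contributes 0.197\,keV$^{-1}$ to the integral and the other two contribute 0.071\,keV$^{-1}$. Germanium backgrounds generally rise towards threshold. We assume $V(E)\geq V(E_0)$ in the first interval and $V(E)\geq V(E_0)/2$ in the others. Then $\rho\geq0.216$ for $L\alpha$ and $\rho\geq0.171$ for $L\beta$. All channel weights are positive, so we may drop the $M$ lines, which lie close to the threshold. This leaves $\sum\rho Y\kappa\geq125$\,cm$^2$/g and
\begin{equation}
\label{second}
\epsilon<1.9\times10^{-6},\qquad 3.1\,{\rm keV}<m_X<13.6\,{\rm keV}.
\end{equation}
The final GEMMA result, $\mu_\nu<2.9\times10^{-11}\mu_B$~\cite{GEMMA12}, would give $1.3\times10^{-6}$ with the same $\rho$. We do not adopt this value, because we have not derived the response of that analysis.

To conclude, uranium X-ray transitions strengthen the limit of Ref.~\cite{DDG} by a factor of more than 25 between 40\,eV and 3.1\,keV, by about 100 in the resonance region, and by about 15 up to 13.6\,keV. From 30\,eV to 13.6\,keV the new limits are well below all earlier reactor limits and projections known to us. We claim no improvement at higher masses. Two qualifications apply.

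First, the yields \eqref{lines} are analytic estimates from rounded atomic and reactor data, with no transport simulation. The confidence levels refer to these yields and to the stated background shapes. The limits scale as $(\rho Y)^{-1/4}$, so an overestimate by a factor of two would weaken them by 19\%. It would take a factor of about 2000 to bring \eqref{main} back to the idealized TEXONO value. We have also left out ionization by fission fragments and internal conversion, which add to the lines. Bremsstrahlung, also omitted, adds events mostly at the low end of the windows, where the weights are positive. A line fit by the collaborations with simulated yields should improve on Table~\ref{limits}.

Second, these are laboratory limits. In the minimal model, stellar cooling and searches for solar hidden photons exclude much smaller mixing at the same masses~\cite{APP1,RR,APP2,CDEX}, as they do for the earlier reactor limits. Our result makes no assumption about production in stars. Among other laboratory probes, synchrotron sources~\cite{Inada,Yin} reach $5\times10^{-6}$ in the eV range and remain more sensitive at the lowest masses. Atomic spectroscopy~\cite{JR} and missing-energy searches~\cite{DGG} provide independent tests in parts of our mass range.

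\end{document}
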